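\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\sn{\mathbb{S}^n}
\def\eps{\varepsilon}
\def\Q{\mathscr{Q}}
\def\G{\mathcal{G}}
\def\im{\int_M}
\def\irn{\int_{\rn}}

\begin{document}

\title{Extremal metrics for the higher Yamabe invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-th Yamabe invariant of a closed Riemannian manifold is the infimum of the $k$-th eigenvalue of the conformal Laplacian over the conformal metrics of unit volume. If the manifold has dimension $n\geq 11$ and is not locally conformally flat, it is known to be attained for $k\leq 3$. For larger $k$, minimizing sequences may split off bubbles that have not been classified.

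We prove existence results for arbitrary $k$. If $n\geq 7$, the $k$-th invariant is attained for a $C^1$-open and dense set of metrics on any manifold. If $n>k(k+1)/2\geq 10$, it is attained under a pointwise sign condition on the Weyl tensor. If $n\geq 11$, the first four positive invariants are attained on every manifold that is not locally conformally flat. The proofs attach a concentrated minimizer of the sphere to a minimizer of lower index, with an energy gain that exceeds their interaction.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 3$, with scalar curvature $R_g$ and conformal Laplacian $L_g:=-\Delta_g+c_nR_g$, where $c_n:=\frac{n-2}{4(n-1)}$. The number $k_0$ of nonpositive eigenvalues of $L_g$ depends only on the conformal class $[g]$, and $k_0=0$ when the Yamabe invariant is positive. For $k>k_0$ we study the minimization problem
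\begin{equation}\label{problem}
\Lambda_k(M):=\inf_{\tilde g\in[g]}\lambda_k(L_{\tilde g})\,\mathrm{Vol}(M,\tilde g)^{2/n}.
\end{equation}

Minimizers are sought among the \emph{generalized metrics} $\beta g$, with $\beta\in L^{n/2}(M)$ positive almost everywhere. One says that $\Lambda_k(M)$ is \emph{attained} if it equals $\lambda_k(\beta)\|\beta\|_{n/2}$ for some such $\beta$, where
$$\lambda_k(\beta):=\inf_{\substack{F\subset H^1(M)\\ \dim F=k}}\ \max_{u\in F\smallsetminus\{0\}}\frac{\im(|\nabla u|^2+c_nR_gu^2)}{\im\beta u^2}.$$

For $k=1$ this is the Yamabe problem, whose solution was completed by Aubin \cite{aubin} and Schoen \cite{schoen}; see \cite{lp}. The higher invariants were introduced by Ammann and Humbert \cite{ah}. They showed that $\Lambda_2(M)$ is attained if $k_0=0$, $n\geq 11$ and $M$ is not locally conformally flat. El Sayed \cite{es} studied $\Lambda_2(M)$ when the Yamabe invariant is negative. Premoselli and V\'etois \cite{pv} proved that, for $3\leq n\leq 10$, $\Lambda_2$ is not attained at any metric that is $C^m$-close to the round one, with $m$ large.

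A theory for all $k$ was developed by Humbert, Petrides and Premoselli \cite{hpp}. They proved that $\Lambda_k(M)$ is attained when it lies below a threshold built from the lower invariants of $M$ and the invariants $\Lambda_j(\sn)$, $j\leq k$. For $n\geq 7$ they also found that some $\Lambda_j(\sn)$ with $3\leq j\leq n+1$ is attained, at a metric that is not round. If $k_n$ is the least such $j$, the theorem of Ammann and Humbert holds for every $k<k_n$ \cite[Theorem 1.11]{hpp}. This was recently extended in \cite[Theorem 5.7]{weyl}, which shows in particular that $\Lambda_3(M)$ is attained. To our knowledge, $k=3$ is the largest explicit index that has been reached. The difficulty is that the threshold involves minimizers on the sphere that are not known.

We prove three results. The first one solves the existence problem generically, for every index.

\begin{theorem}\label{thm:generic}
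Let $n\geq 7$ and $k\geq 1$. The space of smooth metrics on $M$, with the $C^1$ topology, contains an open and dense set on which $\Lambda_l(M)$ is attained for all $k_0<l\leq k$.
\end{theorem}

Thus, for $7\leq n\leq 10$, the nonexistence result of \cite{pv} fails for $m=1$. That result shows, in turn, that $C^1$ cannot be replaced by $C^\infty$ in these dimensions.

The second one is a local curvature criterion for every index. We write $W$ for the Weyl tensor, and call $W(X,Y,X,Y)$, with $X,Y$ orthonormal, its \emph{sectional curvature}.

\begin{theorem}\label{thm:sign}
Let $k\geq 4$ and $n>\frac{k(k+1)}{2}$. Assume there are points $\xi_\pm\in M$ and subspaces $P_\pm\subset T_{\xi_\pm}M$ of dimension $\frac{k(k+1)}{2}-1$ such that the sectional curvature of $W$ is a positive constant on $P_+$ and a negative constant on $P_-$. Then $\Lambda_l(M)$ is attained for all $k_0<l\leq k_0+k$.
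\end{theorem}

For example, let $d=\frac{k(k+1)}{2}-1$ and let $M$ be the product of $\mathbb{S}^d$, a closed hyperbolic $d$-manifold and any closed manifold $Z$ of positive dimension. On the first two factors $W$ has sectional curvature $\pm\frac{n-2d}{n-2}+\frac{R_Z}{(n-1)(n-2)}$, so the hypothesis holds once $Z$ is scaled to be large.

For the first four indices no sign condition is needed.

\begin{theorem}\label{thm:four}
If $n\geq 11$ and $M$ is not locally conformally flat, then $\Lambda_l(M)$ is attained for all $k_0<l\leq k_0+4$. In particular, $\Lambda_4(M)$ is attained if, in addition, the Yamabe invariant is positive.
\end{theorem}

In all three theorems the extremal metric is $(\sum_a\phi_a^2)^{2/(n-2)}g$, where the $\phi_a$ are $C^2$ solutions of the system $L_g\phi_a=(\sum_b\phi_b^2)^{2/(n-2)}\phi_a$.

Our approach comes from the work of Clapp, Pellacci and Pistoia \cite{cpp} on nodal solutions of the Yamabe problem with boundary. They subtract from a ground state a test function concentrated at scale $\eps$, whose energy is $c\,\eps^2$ below that of the model problem. The two interact only at order $\eps^{(n-2)/2}$, so the total energy falls below the compactness threshold when $n\geq 7$. With a gain of order $\eps^4$, this comparison goes back to \cite{ah}. We use it inductively. The ground state is replaced by a minimizer for $\Lambda_l(M)$, and the bubble by a minimizer for $\Lambda_j(\sn)$. The aim is to show that
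$$\Lambda_{l+j}(M)^{n/2}<\Lambda_l(M)^{n/2}+\Lambda_j(\sn)^{n/2}.$$

The main task is to obtain a gain of order $\eps^2$ from a bubble that is unknown and may have a multiple eigenvalue. For Theorem \ref{thm:generic} the gain comes from a small oscillation of the metric that lowers the scalar curvature, in the spirit of Lohkamp \cite{lohkamp}. For the other two it comes from the pairing between the Weyl tensor and the bubble. Premoselli and Robert \cite{pr} found this pairing in the blow-up analysis of nodal solutions, and showed that it is nonzero in some symmetric examples. We prove that, for $j\geq 2$ and $n>j(j+1)/2$, it is nonzero for a suitable minimizer. First we produce a minimizer with a large symmetry group, by the reflection method of Lopes \cite{lopes} and Mari\c{s} \cite{maris}; see also \cite{hutchings}. If the pairing vanished for all of its conformal images, then $\sum_a\phi_a^2$ would solve the Yamabe equation in dimension $2n-2$, and this forces $j=1$.

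We do not prove that Theorem \ref{thm:four} extends beyond $k_0+4$. The obstacle is that the eigenfunctions of a bubble might satisfy a quadratic relation. The hypothesis of Theorem \ref{thm:sign} makes such relations harmless.

Section \ref{sec:setting} contains the variational framework and the existence criterion. The minimizers on the sphere are studied in Section \ref{sec:sphere}. The energy estimates and the proofs of the three theorems are in Section \ref{sec:test}. The concentration-compactness lemma is proved in the appendix.

\section{The variational setting}\label{sec:setting}

For the conformal Laplacian, most of this section is contained in \cite{hpp} in a different form. We give proofs because we also need other operators. We work with potentials, as in the study of finite-rank Lieb--Thirring inequalities \cite{fgl}.

Let $\|\cdot\|$ be the norm of $H^1(M)$ and fix $q\in C^\infty(M)$. We take $q=c_nR_g$ on the sphere, and also on $M$ in the proofs of Theorems \ref{thm:sign} and \ref{thm:four}. For $V\in L^{n/2}(M)$ set
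$$\Q u:=\im(|\nabla u|^2+qu^2),\qquad \Q_Vu:=\Q u-\im Vu^2.$$
The form $\im Vu^2$ is compact on $H^1(M)$, so $-\Delta+q-V$ has discrete spectrum. Let $E(V)$ be its kernel, $F(V)$ the sum of its eigenspaces with nonpositive eigenvalue, and $N(V):=\dim F(V)$. Then $N(V)\geq k$ if and only if $\Q_V\leq 0$ on some $k$-dimensional subspace. Define
$$\mu_k(M):=\inf\Big\{\im V^{n/2}:V\geq 0,\ N(V)\geq k\Big\},\qquad S_k:=\mu_k(\sn).$$
These numbers are nondecreasing in $k$. If $0\leq k\leq k_0:=N(0)$, then $\mu_k(M)=0$ is attained at $V=0$. By H\"older's inequality, $S_1^{2/n}>0$ is the best Sobolev constant of $\rn$.

We shall use the following elementary fact.
\begin{itemize}
\item[$(P)$] Let $A\leq 0$ and $B$ be quadratic forms on a finite-dimensional space, with $B$ negative definite on the kernel of $A$. Then there is $c>0$ such that $A+tB\leq -ct|\cdot|^2$ for all small $t>0$.
\end{itemize}

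\begin{lemma}\label{lem:minimizer}
Let $k>k_0$ and let $V$ be a minimizer for $\mu_k(M)$.
\begin{itemize}
\item[$(a)$] $V^{(n-2)/2}=\sum_a\phi_a^2$ for finitely many $\phi_a\in E(V)$. Moreover, $V$ is H\"older continuous and positive almost everywhere, and $F(V)\subset C^2(M)$.
\item[$(b)$] $N(V)=k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E'\subset E(V)$ be a subspace of codimension at most $N(V)-k$. We claim that no $w\in L^{n/2}(M)$ satisfies
\begin{equation}\label{eq:no w}
\im V^{\frac{n-2}{2}}w<0\qquad\text{and}\qquad\im w\phi^2>0\quad\text{for all }\phi\in E'\smallsetminus\{0\}.
\end{equation}
Indeed, for small $t>0$, $(P)$ would give $\Q_{V+tw}\leq 0$ on the sum of $E'$ and the negative eigenspaces. Then $N(|V+tw|)\geq k$ and $\im|V+tw|^{n/2}<\mu_k(M)$, which is impossible.

$(a):$ The sums of squares of elements of $E(V)$ form a closed convex cone in $L^{n/(n-2)}(M)$. If $V^{(n-2)/2}$ were not in it, the Hahn--Banach theorem would give $w$ with $\im V^{(n-2)/2}w<0\leq\im w\phi^2$ for all $\phi\in E(V)$. Adding a small positive constant to $w$ we would get \eqref{eq:no w} with $E'=E(V)$.

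By the Brezis--Kato theorem \cite{bk}, the eigenfunctions belong to $L^r(M)$ for all $r<\infty$. Hence, so does $V$. Elliptic regularity gives $\phi_a\in C^1(M)$, so $V$ is H\"older continuous and $F(V)\subset C^2(M)$. As $k>k_0$, some $\phi_a$ is nontrivial, and its zero set has measure zero \cite{hs}.

$(b):$ Suppose $N(V)>k$. Fix $x_0$ with $V(x_0)>0$ and set $E':=\{\phi\in E(V):\phi(x_0)=0\}$. There is $C>0$ such that $\int_{B_r(x_0)}\phi^2\leq Cr^{n+2}\im\phi^2$ on $E'$. So $w:=2Cr^{n+2}-1_{B_r(x_0)}$ satisfies \eqref{eq:no w} for small $r$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:invariant}
Let $q=c_nR_g$. Then $\mu_k(M)$, and the property of being attained, are conformally invariant. If $k>k_0$, then $\mu_k(M)=\Lambda_k(M)^{n/2}$, and $\Lambda_k(M)$ is attained at $Vg$ for every minimizer $V$.
\end{proposition}

\begin{proof}
Replacing $(g,u,V)$ by $(\varphi^{4/(n-2)}g,\varphi^{-1}u,\varphi^{-4/(n-2)}V)$ preserves $\Q_Vu$ and $\im V^{n/2}$. This proves the first statement.

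If $\beta$ is smooth and positive, then $\lambda_k(L_{\beta g})=\lambda_k(\beta)>0$ and $N(\lambda_k(\beta)\beta)\geq k$. Hence $\mu_k(M)\leq\Lambda_k(M)^{n/2}$. Conversely, if $V\geq0$, $N(V)\geq k$ and $\delta>0$, then $\lambda_k(\beta)<1$ for every smooth $\beta>0$ close to $V+\delta$ in $L^{n/2}(M)$. This gives the opposite inequality.

Finally, a minimizer satisfies $\lambda_k(V)\leq 1$. By Lemma \ref{lem:minimizer}, $\Q_V$ has fewer than $k$ negative eigenvalues, so $\lambda_k(V)=1$.
\end{proof}

The loss of compactness is described by the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cc}
Let $V_i\geq 0$ satisfy $N(V_i)\geq k$. Assume that $V_i\rightharpoonup V$ weakly in $L^{n/2}(M)$, that $V_i^{n/2}dv_g\rightharpoonup\nu$ as measures, and that $N(V)<k$. Then there are distinct points $x_1,\ldots,x_r\in M$ and positive integers $j_1,\ldots,j_r$ such that
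$$N(V)+j_1+\cdots+j_r=k\qquad\text{and}\qquad\nu\geq V^{n/2}dv_g+S_{j_1}\delta_{x_1}+\cdots+S_{j_r}\delta_{x_r}.$$
\end{lemma}

\begin{lemma}\label{lem:split}
Every $j\geq 1$ is a sum of positive integers $j_1,\ldots,j_r$ such that $S_{j_1},\ldots,S_{j_r}$ are attained and $S_{j_1}+\cdots+S_{j_r}\leq S_j$.
\end{lemma}

\begin{proof}
We use induction on $j$, and may assume that $S_j$ is not attained. Take a minimizing sequence $(V_i)$. By Hersch's lemma \cite{hersch}, after applying conformal diffeomorphisms, the measures $V_i^{n/2}dv$ have their barycenter at $0\in\R^{n+1}$. Pass to limits $V$ and $\nu$ along a subsequence. Then $N(V)<j$, and Lemma \ref{lem:cc} gives
$$S_j=\nu(\sn)\geq S_{N(V)}+S_{j_1}+\cdots+S_{j_r}.$$
As $\nu$ has barycenter $0$, it is not a Dirac mass, so $j_1,\ldots,j_r<j$. Now apply the induction hypothesis to each nonzero term.
\end{proof}

\begin{theorem}\label{thm:criterion}
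Assume that
\begin{equation}\label{eq:binding}
\mu_{l+j}(M)<\mu_l(M)+S_j\qquad\text{for all }l\geq 0,\ j\geq 1\text{ with }l+j\leq k.
\end{equation}
Then $\mu_0(M),\ldots,\mu_k(M)$ are attained.
\end{theorem}

\begin{proof}
Let $V$ be a weak limit of a minimizing sequence for $\mu_m(M)$, $m\leq k$. If $l:=N(V)<m$, Lemma \ref{lem:cc} gives $\mu_m(M)\geq\mu_l(M)+S_{j_1}+\cdots+S_{j_r}$ with $l+j_1+\cdots+j_r=m$. Applying \eqref{eq:binding} $r$ times we reach a contradiction. So $N(V)\geq m$, and $V$ is a minimizer by weak lower semicontinuity.
\end{proof}

We call $j\geq 1$ \emph{favorable} if $\mu_{l+j}(M)<\mu_l(M)+S_j$ for every $l\geq 0$ such that $\mu_l(M)$ is attained. When $q=c_nR_g$ this depends only on $[g]$.

\begin{corollary}\label{cor:criterion}
If every $j\leq K$ for which $S_j$ is attained is favorable, then \eqref{eq:binding} holds with $k=k_0+K$.
\end{corollary}

\begin{proof}
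It holds for $k=k_0$, because $S_j>0$. Suppose it holds for $k-1$, where $k_0<k\leq k_0+K$. Then $\mu_0(M),\ldots,\mu_{k-1}(M)$ are attained. Let $l+j=k$. If $l<k_0$, then $\mu_l(M)+S_j\geq\mu_{k_0}(M)+S_{k-k_0}$, so we may assume that $l\geq k_0$ and $j\leq K$. The integers given by Lemma \ref{lem:split} are favorable. Adding them to $l$ one at a time, we get
$\mu_k(M)<\mu_l(M)+S_{j_1}+\cdots+S_{j_r}\leq\mu_l(M)+S_j$.
\end{proof}

\section{The minimizers on the sphere}\label{sec:sphere}

From now on $n\geq 7$. Let $V$ be a minimizer for $S_j$. After a stereographic projection, $V$ and the elements $\phi$ of $F(V)$ become functions on $\rn$, with $\Q_V\phi=\irn(|\nabla\phi|^2-V\phi^2)$. By Lemma \ref{lem:minimizer},
\begin{equation}\label{eq:decay}
V(x)\leq C(1+|x|)^{-4},\qquad|\nabla^i\phi(x)|\leq C\|\nabla\phi\|_2\,(1+|x|)^{2-n-i},\quad i=0,1,2.
\end{equation}
Write $x=(y,z)\in\R^d\times\R^{n-d}$. A function or a tensor field is \emph{$d$-symmetric} if it is invariant under the action of $O(n-d)$ on $z$. We call a minimizer $d$-symmetric if $V$ and all elements of $E(V)$ are. Set
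$$d_j:=\frac{j(j+1)}{2}-1.$$

\begin{lemma}\label{lem:symmetry}
If $j\geq 2$, $n\geq d_j+2$ and $S_j$ is attained, then it has a $(d_j-1)$-symmetric minimizer.
\end{lemma}

\begin{proof}
We work on $\sn\subset\R^{n+1}$. For a minimizer $V$ and a spherical cap $H$, consider the bilinear form on $F(V)$ given by
$$\Q^H(\phi,\psi):=\int_H\big(\nabla\phi\cdot\nabla\psi+(c_nR-V)\phi\psi\big)+\frac{n-2}{2}\int_{\partial H}h\phi\psi,$$
where $h$ is the mean curvature of $\partial H$. It is conformally invariant \cite{escobar}. If $H'$ is the complementary cap, then $\Q^H(\phi,\phi)+\Q^{H'}(\phi,\phi)=\Q_V\phi$. We say that $H$ is \emph{balanced} if
$$2\int_HV^{n/2}=S_j\qquad\text{and}\qquad 2\Q^H(\phi,\phi)\leq\Q_V\phi\quad\text{for all }\phi\in F(V).$$

\emph{Step 1.} Let $H$ be balanced, and map it conformally onto a hemisphere. Let $V^*$ and $\phi^*$ be the even extensions to $\sn$ of the transforms of $V|_H$ and $\phi|_H$. Then $\int_{\sn}(V^*)^{n/2}=S_j$ and
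$$\Q_{V^*}\phi^*=2\Q^H(\phi,\phi)\leq\Q_V\phi\leq 0\qquad\text{for all }\phi\in F(V).$$
If $\phi^*=0$, this gives $\Q_V\phi=0$. So $\phi\in E(V)$ vanishes on $H$, and $\phi=0$ by unique continuation. Hence the functions $\phi^*$ form a $j$-dimensional space, and $V^*$ is a minimizer.

Suppose a reflection fixes $V^*$ and every $\phi^*$. Then $\Q_{V^*}$ has $j$ nonpositive eigenvalues on the functions that are even under it. As $N(V^*)=j$, all elements of $F(V^*)$ are even.

\emph{Step 2.} Set $m:=n+1-d_j\geq 3$. We show that there is a minimizer $V$ such that $V$ and all elements of $F(V)$ are even in each of $x_1,\ldots,x_m$. Assume this holds for $x_1,\ldots,x_r$, with $0\leq r<m$. Consider the pairs $(e,t)\in\R^{n+1}\times\R$ with $e_1=\cdots=e_r=0$ and $|e|^2+t^2=1$. They form a sphere of dimension $n+1-r\geq d_j+1$. Let $H:=\{x\in\sn:e\cdot x>t\}$ and let $\psi_1,\ldots,\psi_j$ be a basis of $F(V)$. The $d_j+1$ quantities
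$$\int_HV^{n/2}-\int_{H'}V^{n/2},\qquad(\Q^H-\Q^{H'})(\psi_a,\psi_b),\quad a\leq b,\ (a,b)\neq(1,1),$$
are odd functions of $(e,t)$. They are continuous, because the boundary term tends to zero when a cap shrinks to a point. By the Borsuk--Ulam theorem they have a common zero. There $H$ and $H'$ are proper caps, since each carries half of the integral of $V^{n/2}$. The form $\Q^H-\Q^{H'}$ has rank at most one, so it is semidefinite. Hence $H$ or $H'$ is balanced. That cap is mapped onto $\{x_{r+1}>0\}$ by a conformal diffeomorphism that commutes with the reflections in $x_1,\ldots,x_r$. Step 1 now gives the claim for $r+1$.

\emph{Step 3.} Let $V$ be as in Step 2 and let $e$ be a unit vector in $\R^m\times\{0\}$. Changing the signs of $x_1,\ldots,x_m$ exchanges the hemispheres $\{\pm e\cdot x>0\}$, so they are balanced. By Step 1, the even extension $V^*$ of $V$ from one of them is a minimizer. Both $V^{(n-2)/2}$ and $(V^*)^{(n-2)/2}$ are of class $C^1$, by Lemma \ref{lem:minimizer}. Therefore $\partial_eV^{(n-2)/2}(x)=0$ whenever $e\cdot x=0$. For fixed $x$, these vectors $e$ include all unit vectors tangent to the $O(m)$-orbit of $x$, which is connected. So $V$ is $O(m)$-invariant.

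It follows that $O(m)$ acts on $F(V)$. One reflection acts trivially, and its conjugates generate $O(m)$, so the action is trivial. Finally, we project stereographically from a fixed point of $O(m)$ and note that $n-m=d_j-1$.
\end{proof}

Next we attach two kinds of tensor fields on $\rn$ to a minimizer. Write $s:=V^{(n-2)/2}=\sum_a\phi_a^2$ and $\Phi:=(\phi_a)$. The \emph{stress tensor} of $\Phi$ is
\begin{equation}\label{eq:T}
T_\Phi:=\sum_ad\phi_a\otimes d\phi_a-c_n\nabla^2s-\Big(\frac{\Delta s}{4(n-1)}+\frac{Vs}{n}\Big)I.
\end{equation}
Since $-\Delta\phi_a=V\phi_a$ and $V\,ds=\frac{n-2}{n}d(Vs)$, we have, in the sense of distributions,
$$|\nabla\Phi|^2=\tfrac12\Delta s+Vs,\qquad\operatorname{div}\sum_ad\phi_a\otimes d\phi_a=\tfrac12d|\nabla\Phi|^2-\tfrac12V\,ds=d\big(\tfrac14\Delta s+\tfrac1nVs\big).$$
Hence $T_\Phi$ is trace-free and divergence-free.

For $p\in\rn$, the functions $\Phi^p(x):=|x|^{2-n}\Phi(p+x/|x|^2)$ belong to the minimizer $V^p(x):=|x|^{-4}V(p+x/|x|^2)$. If $R_x$ is the reflection in $x^\perp$, then
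\begin{equation}\label{eq:covariance}
T_{\Phi^p}(x)=|x|^{-2n}R_x\,T_\Phi(p+x/|x|^2)\,R_x.
\end{equation}
Indeed, $T_\Phi$ is the sum of the trace-free parts of $d\phi_a\otimes d\phi_a-c_n\nabla^2(\phi_a^2)$. On the dense set where $\phi_a\neq 0$, each of them is $c_n\phi_a^2$ times the trace-free Ricci tensor of the metric $|\phi_a|^{4/(n-2)}dx^2$.

Let $(\psi_a)$ be a basis of $E(V)$. A \emph{relation} is a symmetric matrix $B$ such that $\sum B_{ab}\psi_a\psi_b\equiv 0$. For such $B$ set
$$T_B:=\sum B_{ab}\,d\psi_a\otimes d\psi_b.$$
Taking the Laplacian of the relation we see that $T_B$ is trace-free. Then $\operatorname{div}T_B=\frac12d(\operatorname{tr}T_B)-\frac12V\,d(\sum B_{ab}\psi_a\psi_b)=0$.

For an algebraic Weyl tensor $W$ on $\rn$ and a symmetric tensor field $T=O((1+|x|)^{2-2n})$, define
$$\G(W,T):=\irn\big\langle W(\cdot,x,\cdot,x),T(x)\big\rangle\,dx.$$
The field $W(\cdot,x,\cdot,x)$ is trace-free and divergence-free. So, by \eqref{eq:decay} and an integration by parts,
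\begin{equation}\label{eq:GT}
\G(W,T_\Phi)=\sum_a\irn W(\nabla\phi_a,x,\nabla\phi_a,x)\,dx.
\end{equation}
If $T$ is $d$-symmetric and $n-d\geq 2$, we set $\tau_T(x):=T(x)(X,X)$, where $X$ is any unit vector in $\{0\}\times\R^{n-d}$ orthogonal to $x$. This does not depend on the choice of $X$.

\begin{lemma}\label{lem:moment}
Let $2\leq d\leq n-2$. Let $T=O((1+|x|)^{2-2n})$ be a continuous symmetric tensor field that is trace-free, divergence-free and $d$-symmetric. If $W$ has constant sectional curvature $\kappa$ on $\R^d\times\{0\}$, then
$$\G(W,T)=\frac{(n-1)(n-2)}{n-d}\,\kappa\irn|z|^2\tau_T\,dx.$$
Such a Weyl tensor $W$ exists for every $\kappa\in\R$.
\end{lemma}

\begin{proof}
Set $m:=n-d$. We may replace $W$ by its average over $O(m)$. As $W$ is trace-free, this average is diagonal in the basis $e_\alpha\wedge e_\beta$. Its sectional curvatures $K_{\alpha\beta}$ are
$$\kappa,\qquad-\frac{d-1}{m}\kappa,\qquad\frac{d(d-1)}{m(m-1)}\kappa,$$
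according to whether two, one or none of the indices are $\leq d$. Conversely, these numbers define a Weyl tensor.

Let $t_{\alpha\beta}:=\irn T_{\alpha\alpha}x_\beta^2$, with no summation. Testing the $\alpha$-th component of $\operatorname{div}T=0$ against $x_\alpha x_\beta^2$, which the decay allows, we get
\begin{equation}\label{eq:t}
t_{\alpha\beta}=-2\irn T_{\alpha\beta}x_\alpha x_\beta.
\end{equation}
So $t_{\alpha\beta}=t_{\beta\alpha}$ and $t_{\alpha\alpha}=0$. Moreover, $\sum_\alpha t_{\alpha\beta}=0$ because $T$ is trace-free. It follows that
$$\Sigma:=\sum_{\alpha,\beta>d}t_{\alpha\beta}=-\sum_{\alpha\leq d<\beta}t_{\alpha\beta}=\sum_{\alpha,\beta\leq d}t_{\alpha\beta}.$$
Therefore,
\begin{align*}
\G(W,T)&=\sum_{\alpha\neq\beta}K_{\alpha\beta}\irn(T_{\alpha\alpha}x_\beta^2-T_{\alpha\beta}x_\alpha x_\beta)=\frac32\sum_{\alpha\neq\beta}K_{\alpha\beta}t_{\alpha\beta}\\
&=\frac32\Big(1+\frac{2(d-1)}{m}+\frac{d(d-1)}{m(m-1)}\Big)\kappa\Sigma=\frac32\,\frac{(n-1)(n-2)}{m(m-1)}\,\kappa\Sigma.
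\end{align*}
Finally, $|z|^2\sum_{\alpha>d}T_{\alpha\alpha}=T(z,z)+(m-1)|z|^2\tau_T$, and $\irn T(z,z)=-\frac12\Sigma$ by \eqref{eq:t}. Hence $\frac32\Sigma=(m-1)\irn|z|^2\tau_T$.
\end{proof}

\begin{proposition}\label{prop:sphere}
Let $j\geq 2$ and $n\geq d_j+2$, and assume that $S_j$ is attained. Then there are a minimizer $V$, a representation $V^{(n-2)/2}=|\Phi|^2$ as above, and a number $\sigma\neq 0$ with the following property. If $W$ has constant sectional curvature $\kappa$ on $\R^{d_j}\times\{0\}$, then
$$\G(W,T_\Phi)=\kappa\sigma\qquad\text{and}\qquad\G(W,T_B)=0\quad\text{for every relation }B.$$
\end{proposition}

\begin{proof}
For a $d_j$-symmetric minimizer we have $\tau_{T_B}=0$, because the elements of $E(V)$ are constant on the orbits. By Lemma \ref{lem:moment}, it suffices to find a $d_j$-symmetric minimizer with $\irn|z|^2\tau_{T_\Phi}\neq 0$. Suppose there is none.

Let $V$ be given by Lemma \ref{lem:symmetry}, write $\rn=\R^{d_j-1}\times Y$ with $m:=\dim Y\geq 3$, and set $\tau:=\tau_{T_\Phi}$. Take $p=(y_0,te)$, where $t>0$ and $e\in Y$ is a unit vector. The minimizer $V^p$ and its kernel are invariant under the orthogonal group of $Y\cap e^\perp$. So $V^p$ is $d_j$-symmetric, up to a rotation. By \eqref{eq:covariance}, $\tau_{T_{\Phi^p}}(x)=|x|^{-2n}\tau(p+x/|x|^2)$. After a change of variables, our assumption yields
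\begin{equation}\label{eq:vanishing}
\irn\frac{(x\cdot\zeta)^2}{|x-p|^4}\,\tau(x)\,dx=0\qquad\text{for every unit vector }\zeta\in Y\cap e^\perp.
\end{equation}
The rotation field $D:=(x\cdot e)\partial_\zeta-(x\cdot\zeta)\partial_e$ satisfies
$$D\Big(\frac{x\cdot\zeta}{|x-p|^2}\Big)=\frac{x\cdot e}{|x-p|^2}-2t\,\frac{(x\cdot\zeta)^2}{|x-p|^4}.$$
As $\tau$ is constant on the orbits of $D$, the left-hand side integrates to zero against $\tau$. By \eqref{eq:vanishing},
$$\irn\frac{(x\cdot\eta)\,\tau(x)}{|x-p|^2}\,dx=0$$
for $\eta=e$. The same holds for $\eta\in Y\cap e^\perp$ by symmetry, and hence for all $\eta\in Y$. Thus a Riesz potential of the function $(x\cdot\eta)\tau\in L^1(\rn)\cap L^\infty(\rn)$ vanishes almost everywhere. Taking Fourier transforms we conclude that $\tau=0$.

Write $s=s(y,r)$, where $r$ is the norm of the $Y$-component of $x$. By \eqref{eq:T}, $\tau=0$ means that
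$$\Delta_ys+s_{rr}+\frac{(m-1)+(n-2)}{r}\,s_r+\frac{4(n-1)}{n}\,s^{\frac{n}{n-2}}=0.$$
The linear part is the Laplacian of $\R^{d_j-1}\times\R^{m+n-2}=\R^{2n-2}$, acting on functions that are radial in the second factor. The exponent $\frac{n}{n-2}$ is the critical one in that dimension. So $s$ defines a nontrivial nonnegative $C^2$ solution of the Yamabe equation in $\R^{2n-2}$. By the theorem of Caffarelli, Gidas and Spruck \cite{cgs}, it is a standard bubble, and by symmetry its center lies on $\{r=0\}$. This gives
$$V=s^{\frac{2}{n-2}}=\frac{n(n-2)\lambda^2}{(\lambda^2+|x-x_0|^2)^2}$$
for some $\lambda>0$ and $x_0\in\rn$. Then $E(V)$ contains the positive function $V^{(n-2)/4}$, so $N(V)=1$. This contradicts $j\geq 2$.
\end{proof}

\begin{lemma}\label{lem:no relation}
If $2\leq j\leq 4$, a minimizer for $S_j$ has no nonzero relation.
\end{lemma}

\begin{proof}
As $N(V)=j\geq2$ and the lowest eigenvalue is simple, $\dim E(V)\leq 3$. After diagonalization, a nonzero relation therefore reads $\psi_0^2=\sum_{a\geq 1}\psi_a^2$, with linearly independent $\psi_0,\psi_1,\ldots\in E(V)$. On a ball where $\psi_0\neq 0$, the quotients $f_a:=\psi_a/\psi_0$ satisfy $\operatorname{div}(\psi_0^2\nabla f_a)=0$ and $\sum_{a\geq1}f_a^2=1$. Hence
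$$0=\operatorname{div}\Big(\psi_0^2\,\nabla\sum_{a\geq1}f_a^2\Big)=2\psi_0^2\sum_{a\geq1}|\nabla f_a|^2.$$
So $\psi_1$ is a multiple of $\psi_0$ on the ball, and everywhere by unique continuation. This is a contradiction.
\end{proof}

\section{The energy of the test functions}\label{sec:test}

The following lemma is the interaction estimate of \cite{cpp}, written for subspaces. Below, $c$ and $C$ are positive constants that do not depend on $\eps$.

\begin{lemma}\label{lem:gluing}
Let $0<\gamma<\frac{n-2}{2}$. Assume that, for all small $\eps>0$, there are a potential $V_\eps\geq 0$ and a $j$-dimensional space $F_\eps\subset H^1(M)$ such that, for all $v\in F_\eps$,
\begin{equation}\label{eq:gain}
\im V_\eps^{n/2}\leq S_j-c\eps^\gamma,\qquad\Q_{V_\eps}v\leq-c\eps^\gamma\|v\|^2,\qquad\im(1+V_\eps)|v|\leq C\eps^{\frac{n-2}{2}}\|v\|.
\end{equation}
Then $j$ is favorable.
\end{lemma}

\begin{proof}
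Let $U$ be a minimizer for $\mu_l(M)$. Either $U=0$ or Lemma \ref{lem:minimizer} applies, so $U$ is bounded and $F(U)\subset C^2(M)$. Set $\delta:=\eps^{(n-2)/2}$ and
$$U_\eps:=\big((U+\delta)^{n/2}+V_\eps^{n/2}\big)^{2/n}.$$
Then $\max\{U+\delta,V_\eps\}\leq U_\eps\leq C+V_\eps$. For $u\in F(U)$ and $v\in F_\eps$,
\begin{align*}
\Q_{U_\eps}(u-v)&\leq\Q_{U+\delta}u+\Q_{V_\eps}v+2\im\big(|-\Delta u+qu|+U_\eps|u|\big)|v|\\
&\leq-\delta\|u\|_2^2-c\eps^\gamma\|v\|^2+C\delta\|u\|_2\|v\|.
\end{align*}
As $\delta=o(\eps^\gamma)$, this is negative for $(u,v)\neq(0,0)$ when $\eps$ is small. In particular the sum $F(U)+F_\eps$ is direct, and $N(U_\eps)\geq l+j$. Therefore,
$$\mu_{l+j}(M)\leq\im U_\eps^{n/2}\leq\mu_l(M)+C\delta+S_j-c\eps^\gamma<\mu_l(M)+S_j$$
for small $\eps$.
\end{proof}

Given $\xi\in M$, we use normal coordinates on a small ball $B_{2\rho}(\xi)$, and a radial cut-off function $\chi$ that is supported in it and equals $1$ on $B_\rho(\xi)$. For a function $\phi$ on $\rn$ set
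$$\phi_\eps(x):=\eps^{-\frac{n-2}{2}}\chi(x)\phi(x/\eps).$$
If $|\phi|\leq C(1+|x|)^{2-n}$ and $0\leq V_\eps\leq C\eps^{-2}(1+|x|/\eps)^{-4}$ on that ball, then
\begin{equation}\label{eq:interaction}
\im(1+V_\eps)|\phi_\eps|\leq C\eps^{\frac{n-2}{2}}\Big(\int_{|x|<2\rho}|x|^{2-n}+\irn(1+|x|)^{-n-2}\Big)\leq C\eps^{\frac{n-2}{2}}.
\end{equation}

\begin{lemma}\label{lem:one}
If $q=c_nR_g$, $n\geq 11$ and $W\not\equiv 0$, then $j=1$ is favorable.
\end{lemma}

\begin{proof}
Take conformal normal coordinates at a point where $W\neq 0$. Let $\phi:=(1+|x|^2)^{(2-n)/2}$ and $v_\eps:=\phi_\eps/\|\phi_\eps\|_{2n/(n-2)}$. Aubin's estimate \cite{aubin}, \cite[Section 5]{lp} states that $\Q v_\eps\leq S_1^{2/n}-2c\eps^4$ for small $\eps$. By \eqref{eq:interaction}, the potential $V_\eps:=(S_1^{2/n}-c\eps^4)v_\eps^{4/(n-2)}$ and the space $F_\eps:=\R v_\eps$ satisfy \eqref{eq:gain} with $\gamma=4<\frac{n-2}{2}$.
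\end{proof}

\begin{lemma}\label{lem:two}
Let $n\geq 7$ and $j\geq 1$, and let $V$ be a minimizer for $S_j$, with $V^{(n-2)/2}=\sum_a\phi_a^2$. Assume that the Ricci tensor of $g$ vanishes at $\xi$, let $W$ be the Weyl tensor at $\xi$ in the chosen coordinates, and set
$$G(\phi,\psi):=\irn\Big(\frac13W(\nabla\phi,x,\nabla\psi,x)+q(\xi)\phi\psi\Big)dx.$$
Then $j$ is favorable, provided that
\begin{itemize}
\item[$(i)$] $\sum B_{ab}G(\psi_a,\psi_b)=0$ for every relation $B$, and
\item[$(ii)$] $\sum_aG(\phi_a,\phi_a)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
By $(i)$, the assignment $\phi\psi\mapsto G(\phi,\psi)$ defines a linear functional on the span of the products of two elements of $E(V)$. This span is a finite-dimensional space of continuous functions. So there is $w_0\in C_c^\infty(\rn)$ with $G(\phi,\psi)=\irn w_0\phi\psi$ on $E(V)$. By $(ii)$, $\irn V^{(n-2)/2}w_0<0$. Hence, for small $\theta>0$, the function $w:=w_0+\theta V$ satisfies
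\begin{equation}\label{eq:w}
\irn V^{\frac{n-2}{2}}w<0\qquad\text{and}\qquad G(\phi,\phi)<\irn w\phi^2\quad\text{for all }\phi\in E(V)\smallsetminus\{0\}.
\end{equation}
Let $V_\eps(x):=\eps^{-2}|V+\eps^2w|(x/\eps)$ on $B_{2\rho}(\xi)$, extended by zero, and $F_\eps:=\{\phi_\eps:\phi\in F(V)\}$. As the Ricci tensor vanishes at $\xi$,
$$g^{-1}=I+\tfrac13W(\cdot,x,\cdot,x)+O(|x|^3),\qquad dv_g=(1+O(|x|^3))\,dx,\qquad q=q(\xi)+O(|x|).$$
By \eqref{eq:decay}, the functions $|x|^3|\nabla\phi|^2$, $|x|\phi^2$, $|x|^3V\phi^2$ and $|x|^3V^{n/2}$ are integrable on $\rn$, and the errors due to the cut-off are $O(\eps^{n-2})$. Rescaling, we obtain
\begin{align*}
\im V_\eps^{n/2}&\leq S_j+\frac n2\,\eps^2\irn V^{\frac{n-2}{2}}w+o(\eps^2),\\
\Q_{V_\eps}\phi_\eps&\leq\irn(|\nabla\phi|^2-V\phi^2)+\eps^2\Big(G(\phi,\phi)-\irn w\phi^2\Big)+C\eps^3\|\nabla\phi\|_2^2,
\end{align*}
and $\|\phi_\eps\|=(1+o(1))\|\nabla\phi\|_2$, uniformly for $\phi\in F(V)$. The first integral in the second line is a nonpositive form on $F(V)$ with kernel $E(V)$. So \eqref{eq:w} and $(P)$ give the first two inequalities in \eqref{eq:gain} with $\gamma=2$, and \eqref{eq:interaction} gives the third. Since $2<\frac{n-2}{2}$, Lemma \ref{lem:gluing} applies.
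\end{proof}

When $q=c_nR_g$, a conformal change of metric makes the Ricci tensor vanish at any given point $\xi$ \cite[Section 5]{lp}. It multiplies the sectional curvatures of $W$ at $\xi$ by a positive number. Then $q(\xi)=0$ and, by \eqref{eq:GT}, conditions $(i)$ and $(ii)$ become
\begin{equation}\label{eq:conditions}
\G(W,T_B)=0\quad\text{for every relation }B,\qquad\G(W,T_\Phi)<0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
As $n\geq 11$, Lemma \ref{lem:one} shows that $j=1$ is favorable. Let $2\leq j\leq k$ be such that $S_j$ is attained. Then $n\geq d_j+2$, and we take $V$, $\Phi$ and $\sigma$ as in Proposition \ref{prop:sphere}. On one of the subspaces $P_\pm$, the sectional curvature $\kappa$ of $W$ satisfies $\kappa\sigma<0$. We make the Ricci tensor vanish at the corresponding point, and choose coordinates in which this subspace contains $\R^{d_j}\times\{0\}$. Then \eqref{eq:conditions} holds, so $j$ is favorable by Lemma \ref{lem:two}. The theorem follows from Corollary \ref{cor:criterion}, Theorem \ref{thm:criterion} and Proposition \ref{prop:invariant}.
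\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Again $j=1$ is favorable. Let $2\leq j\leq 4$ be such that $S_j$ is attained. Since $d_j+2\leq 11$, we may take $V$ and $\Phi$ as in Proposition \ref{prop:sphere}. By the last statement of Lemma \ref{lem:moment}, the linear functional $\G(\cdot,T_\Phi)$ is not zero.

Fix $\xi$ where the Weyl tensor $W$ is not zero, and make the Ricci tensor vanish there. The algebraic Weyl tensors form a nontrivial irreducible $O(n)$-module \cite[Theorem 1.114]{besse}. So the orbit of $W$ spans this module and has mean zero. Thus the function $A\mapsto\G(A\cdot W,T_\Phi)$ on $O(n)$ has mean zero and does not vanish identically. After rotating the coordinates, $\G(W,T_\Phi)<0$. By Lemma \ref{lem:no relation} there are no nonzero relations, so \eqref{eq:conditions} holds and $j$ is favorable. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
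Let $\mathcal{U}$ be the set of smooth metrics for which \eqref{eq:binding} holds with $q=c_nR_g$. By Theorem \ref{thm:criterion} and Proposition \ref{prop:invariant}, it suffices to show that $\mathcal{U}$ is open and dense.

We first note a continuity property. Suppose that $g_i\to g$ uniformly, and that the forms $\Q^i$ and $\Q$ of the pairs $(g_i,q_i)$ and $(g,q)$ satisfy
\begin{equation}\label{eq:forms}
\sup_{\|u\|\leq 1}|\Q^iu-\Q u|\to 0.
\end{equation}
Then $|\Q^iu-\Q u|\leq o(1)(\Q u+C\|u\|_2^2)$. So there are $\delta_i\to 0$ such that, if $V\geq 0$ has $N(V)\geq l$ for one of the two pairs, then $N((1+\delta_i)V+\delta_i)\geq l$ for the other. Hence every $\mu_l(M)$ converges. In particular, if \eqref{eq:binding} holds for $(g,q)$, it holds for $(g_i,q_i)$ when $i$ is large.

In local coordinates, $R_g\sqrt{\det g}=\operatorname{div}X(g,\partial g)+f(g,\partial g)$, with $X$ and $f$ smooth. Using a partition of unity and integrating by parts, we see that $g_i\to g$ in $C^1$ implies \eqref{eq:forms} for the conformal Laplacians. So $\mathcal{U}$ is open.

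To prove density, fix $g$ and $\xi\in M$. Interpolating in normal coordinates between $g$ and the Euclidean metric, on a ball of radius $r$, changes $g$ by $O(r)$ in $C^1$. So we may assume that $g$ is Euclidean on a ball around $\xi$. Let $b$ be a smooth function with compact support in that ball, with $b(\xi)\neq 0$ and $\|b\|_\infty$ as small as we wish. Set $q:=c_n(R_g-b^2)$. For the pair $(g,q)$ we have
$$G(\phi,\psi)=-c_nb(\xi)^2\irn\phi\psi.$$
So conditions $(i)$ and $(ii)$ of Lemma \ref{lem:two} hold for every minimizer of every $S_j$. By Corollary \ref{cor:criterion}, \eqref{eq:binding} holds for $(g,q)$.

For $t>0$ let $a:=t\,b(x)\sin(x_1/t)$. Let $g_t$ be equal to $g$ outside the ball, and
$$g_t:=dx_1^2+e^{2a}dx_2^2+e^{-2a}dx_3^2+dx_4^2+\cdots+dx_n^2$$
inside it. Then $dv_{g_t}=dv_g$, $\|g_t-g\|_{C^0}=O(t)$ and $\|g_t-g\|_{C^1}\leq C\|b\|_\infty+O(t)$. The hypersurfaces $\{x_1=\text{const}\}$ are minimal and have scalar curvature $O(t)$. Their second fundamental form has squared norm $2(\partial_1a)^2$. The Gauss and Riccati equations give
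$$R_{g_t}=R_g-2(\partial_1a)^2+O(t)=R_g-b^2-b^2\cos(2x_1/t)+O(t).$$
Integrating by parts in $x_1$, we get $\int b^2\cos(2x_1/t)u^2=O(t)\|u\|^2$. So the pairs $(g_t,c_nR_{g_t})$ converge to $(g,q)$ in the sense of \eqref{eq:forms}. Hence $g_t\in\mathcal{U}$ for small $t$, and $\mathcal{U}$ is dense.
\end{proof}

\appendix

\section{The proof of Lemma \ref{lem:cc}}\label{app}

This is a version of Lions' concentration-compactness principle \cite{lions} that counts eigenvalues. Related results are \cite[Theorem 1.2]{hpp} and those of \cite{fgl}.

\begin{proof}[Proof of Lemma \ref{lem:cc}]
For $x\in M$, let $j(x)$ be the largest $j\in\{0,\ldots,k\}$ with $S_j\leq\nu(\{x\})$. As $S_1>0$, the sum $J:=\sum_xj(x)$ is finite. Weak lower semicontinuity gives $\nu\geq V^{n/2}dv_g$, and hence
$$\nu\geq V^{n/2}dv_g+\sum_xS_{j(x)}\delta_x.$$
Since $S_j$ is nondecreasing, we may lower the integers $j(x)$. So it suffices to prove that $N(V)+J\geq k$. Suppose that $N(V)+J<k$. Then $\nu(\{x\})<S_{j(x)+1}$ for all $x$.

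We claim that each $x$ is the center of a ball $B_x$ such that, for some $\delta_x\in(0,1)$ and all large $i$, the form
$$(1-\delta_x)\im|\nabla u|^2-\im V_iu^2$$
has at most $j(x)$ nonpositive eigenvalues on $H_0^1(B_x)$. If it had more, we could transplant it to $\rn$ by normal coordinates and obtain $S_{j(x)+1}\leq(1+\eta)\int_{B_x}V_i^{n/2}$. Here $\eta\to 0$ as $\delta_x$ and the radius tend to zero. Since $\limsup_i\int_{B_x}V_i^{n/2}\leq\nu(\overline{B_x})$, this is impossible when both are small.

Cover $M$ by finitely many of these balls, with distinct centers. Take functions $\chi_x\in C_c^\infty(B_x)$ with $\sum\chi_x^2=1$. Then
$$\sum\im|\nabla(\chi_xu)|^2\leq\im|\nabla u|^2+C\im u^2.$$
Each of the forms above is nonnegative at $\chi_xu$ if $u$ satisfies $j(x)$ linear conditions. Adding them, we find $\delta>0$ and subspaces $H_i\subset H^1(M)$ of codimension at most $J$ such that, for large $i$,
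\begin{equation}\label{eq:coercive}
\Q_{V_i}u\geq\delta\|u\|^2-C\|u\|_2^2\qquad\text{for all }u\in H_i.
\end{equation}

Choose linear isometries $A_i:\R^k\to H^1(M)$ such that $\Q_{V_i}\leq 0$ on their images. After passing to a subsequence, there is a linear map $A$ with $A_i\zeta\rightharpoonup A\zeta$ for all $\zeta\in\R^k$. As $k>N(V)+J$, there are unit vectors $\zeta_i\in\R^k$ such that
$$u_i:=A\zeta_i\text{ is $L^2$-orthogonal to }F(V),\qquad w_i:=A_i\zeta_i-A\zeta_i\in H_i.$$
We may assume that $(\zeta_i)$ converges. Then $u_i\to u$ strongly and $w_i\rightharpoonup 0$ weakly in $H^1(M)$. Thus $w_i\to 0$ in $L^2(M)$ and $|w_i|^{n/(n-2)}\rightharpoonup 0$ in $L^2(M)$. It follows that $u_iw_i\to 0$ in $L^{n/(n-2)}(M)$, so $\im V_iu_iw_i\to 0$. Also, $\im V_iu_i^2\to\im Vu^2$. The form $\Q_V$ is coercive on the $L^2$-orthogonal complement of $F(V)$. Together with \eqref{eq:coercive}, this gives
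$$0\geq\Q_{V_i}(u_i+w_i)=\Q_Vu+\Q_{V_i}w_i+o(1)\geq c\|u\|^2+\delta\|w_i\|^2+o(1).$$
Hence $u=0$ and $\|w_i\|\to 0$, which contradicts $\|u_i+w_i\|=1$.
\end{proof}

\end{document}
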